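\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\err}{\mathfrak{e}}

\begin{document}

\title{\textbf{\large EXISTENCE AND NONEXISTENCE OF GLOBAL WEAK SOLUTIONS TO HOOKEAN AND HOOKEAN-TYPE BEAD-SPRING CHAIN MODELS FOR DILUTE POLYMERS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier--Stokes--Fokker--Planck system for a dilute solution of infinitely extensible bead-spring chains with centre-of-mass diffusion. Barrett and S\"uli constructed global weak solutions for finite-energy, finite-entropy data and forces in $L^2(0,T;V')$ when the spring potentials grow like $s^\vartheta$, $\vartheta>1$. The Hookean case $\vartheta=1$ has remained open in three dimensions. We show that existence fails there. For every domain, chain length and choice of the physical parameters there are arbitrarily small admissible data, with the fluid initially at rest, for which no weak solution satisfies the Leray--Hopf energy inequality on any time interval. The obstruction is that a fixed amount of elastic energy is forced to sit at infinite elongation. In the positive direction, we prove global existence for all superlinear potentials, with no power-law or upper growth condition, and for planar Hookean chains whose initial conformation tensor is in $L^p$ for some $p>1$.
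\end{abstract}

\section{Introduction}

This paper determines whether superlinear growth of the spring potentials is needed for the solvability of kinetic models of dilute polymers. The solvent fills a bounded Lipschitz domain $\Omega\subset\R^d$, $d\in\{2,3\}$. A chain of $K\ge1$ springs has conformation $q=(q_1,\dots,q_K)\in D:=\R^{Kd}$. The velocity $u$, the pressure $p$ and the probability density $\psi(t,x,q)$ satisfy
\begin{subequations}\label{model}
\begin{gather}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f+k\,\nabla\cdot\sigma,\qquad \nabla\cdot u=0,\\
\partial_t\psi+u\cdot\nabla\psi+\sum_{i}\nabla_{q_i}\cdot\big((\nabla u)q_i\,\psi\big)
=\eps\Delta\psi+\frac1{2\lambda}\sum_{i,j}A_{ij}\nabla_{q_i}\cdot\Big(M\nabla_{q_j}\frac{\psi}{M}\Big),
\end{gather}
\end{subequations}
with $u=0$ and $\partial_n\psi=0$ on $\partial\Omega$, and with initial values $u_0,\psi_0$. Derivatives without a subscript act in $x$, and $(\nabla u)_{ij}=\partial_ju_i$. The constants $\nu,k,\lambda,\eps$ are positive, and the Rouse matrix $A$ is symmetric with smallest eigenvalue $a_0>0$. The potentials $U_i\in W^{2,\infty}_{\rm loc}([0,\infty))$ are increasing, with $U_i(0)=0$. They determine the Maxwellian, which is the probability density $M\propto\exp(-\sum_iU_i(\frac12|q_i|^2))$, and the conformation tensor
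\[
\sigma:=\sum_{i=1}^K\int_DU_i'(\tfrac12|q_i|^2)\,q_i\otimes q_i\,\psi\dd q .
\]
The isotropic part of the Kramers stress has been put into the pressure. The model is called \emph{Hookean} if $U_i(s)=s$ for all $i$.

We recall what is known. After treating finitely extensible springs in \cite{BS1}, Barrett \& S\"uli \cite{BS} proved global existence for \eqref{model} when $U_i(s)$ behaves like $s^\vartheta$ with $\vartheta>1$. For finitely extensible dumbbells with $\eps=0$, existence is due to Masmoudi \cite{Mas}. The Hookean model has the diffusive Oldroyd-B system as its formal closure, and for $d=2$ that system was solved by Barrett \& Boyaval \cite{BB} and Constantin \& Kliegl \cite{CK}. Building on these works, Barrett \& S\"uli \cite{BS18}, La \cite{La} and D\k{e}biec \& S\"uli \cite{DS} solved the planar Hookean dumbbell model ($K=1$) under additional hypotheses on the initial data. For $d=3$, the papers \cite{BS18} and \cite{DS} construct only generalised solutions, whose momentum equation contains a defect measure. Both leave the existence of weak solutions open.

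We prove two theorems.
\begin{itemize}
\item Theorem~\ref{thm:exist} gives global weak solutions whenever $U_i(s)/s\to\infty$. It also covers Hookean chains of any length for $d=2$, provided that $\sigma(0)\in L^p(\Omega)$ for some $p>1$.
\item Theorem~\ref{thm:main}, the main result, shows that for Hookean chains and $d=3$ there are data in the class considered in \cite{BS}, with $u_0=0$ and $\sigma(0)\in L^{3/2}(\Omega)$, for which no weak solution exists.
\end{itemize}
Thus, in three dimensions, every superlinear potential is admissible and the linear one is not.

Weak solutions are required here to satisfy the Leray--Hopf energy inequality \eqref{EI}, and the counterexample uses a force that is singular at $t=0$. We do not decide the unforced problem, which is the form of the question in \cite{DS}. Nor do we decide the problem for smooth data, or for solutions that violate \eqref{EI}.

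The proof of nonexistence has four steps.

\emph{Step 1.} We prescribe an extensional flow $\bar u$ of rate close to $1/(4t)$ near the origin, and a Gaussian stress $\bar\sigma$ that this flow creates from nothing at $t=0$. The force is chosen so that $(\bar u,\bar\sigma)$ solves the momentum equation. If the true stress is smaller than $\bar\sigma$, the unbalanced part of the force stretches the chains further. The initial density contains a sparse sequence of slightly stretched regions, or \emph{seeds}, on which this stretching can act.

\emph{Step 2.} The flow $\bar u$ is designed so that its largest strain rate is exactly the rate at which it stretches $\bar\sigma$. The energy inequality then gives a sharp upper bound on the growth of a normalised energy $m$.

\emph{Step 3.} We derive a matching lower bound on the growth of the Hellinger affinity $Z$ between the true stress and $\bar\sigma$. The two bounds show that $m-2\log Z$ is almost nonincreasing.

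\emph{Step 4.} The seeds force $m-2\log Z$ to be bounded along a sequence of times tending to $0$. At those times the stress is carried by very long chains. Applying Step 3 to these chains alone, we find that arbitrarily long chains carry a fixed amount of energy at a later time. This contradicts the integrability of $|q|^2\psi$.

Several ingredients are borrowed. Forcing a flow that is almost self-similar at $t=0$ is the device of Albritton, Bru\'e \& Colombo \cite{ABC}, who used it for nonuniqueness. Step 2 is a relative energy computation, as in weak--strong uniqueness proofs. Step 3 is related to the general relative entropy method of Michel, Mischler \& Perthame \cite{MMP}.

Section~\ref{sec:model} defines weak solutions, and Section~\ref{sec:exist} proves the existence theorem. Sections~\ref{sec:data}--\ref{sec:non} carry out Steps 1--4. The profile of $\bar u$ is constructed in the Appendix.

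\section{The polymer model and its weak solutions}\label{sec:model}

Let $H$ and $V$ be the closures of the solenoidal $C_c^\infty(\Omega)$ fields in $L^2$ and $H^1_0$. We write $\|\cdot\|$ for the spatial $L^2$ norm, $\hat\psi:=\psi/M$ and $\cE(\psi):=\int_{\Omega\times D}\psi\log\hat\psi$. The data satisfy
\begin{equation}\label{data}
u_0\in H,\quad f\in L^2(0,T;V'),\quad \psi_0\ge0,\quad \int_D\psi_0\dd q=1\ \text{a.e.},\quad \cE(\psi_0)<\infty .
\end{equation}
Put $\mathcal L\varphi:=\frac1{2\lambda}\sum_{i,j}A_{ij}\big(\nabla_{q_i}\cdot\nabla_{q_j}\varphi-U_j'\,q_j\cdot\nabla_{q_i}\varphi\big)$.

\begin{definition}\label{def}
A \emph{weak solution} on $(0,T)$ is a pair $(u,\psi)$ with $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$, $\psi\ge0$, $\int_D\psi\dd q=1$ a.e.\ and $\sigma\in L^1((0,T)\times\Omega)$, such that
\begin{gather}
\int_0^T\!\!\int_\Omega\big[u\cdot\partial_tw+(u\otimes u-\nu\nabla u-k\sigma):\nabla w\big]+\int_0^T\langle f,w\rangle+\int_\Omega u_0\cdot w(0)=0,\label{NS}\\
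\int_0^T\!\!\int_{\Omega\times D}\psi\Big[\partial_t\varphi+u\cdot\nabla\varphi+\eps\Delta\varphi+\sum_i(\nabla u)q_i\cdot\nabla_{q_i}\varphi+\mathcal L\varphi\Big]+\int_{\Omega\times D}\psi_0\,\varphi(0)=0\label{FP}
\end{gather}
for all solenoidal $w\in C_c^\infty([0,T)\times\Omega)$ and all $\varphi\in C_c^\infty([0,T)\times\Omega\times D)$, and such that, for a.e.\ $t$,
\begin{equation}\label{EI}
\tfrac12\|u(t)\|^2+k\,\cE(\psi(t))\le E(t):=\tfrac12\|u_0\|^2+k\,\cE(\psi_0)+\int_0^t\big[\langle f,u\rangle-\nu\|\nabla u\|^2\big].
\end{equation}
We say that the solution has \emph{finite Fisher information} if, in addition:
\begin{itemize}
\item[(i)] \eqref{EI} holds with
$\int_0^t\int_{\Omega\times D}M\big[4k\eps|\nabla\sqrt{\hat\psi}|^2+\frac{a_0k}{\lambda}|\nabla_q\sqrt{\hat\psi}|^2\big]$
added on the left;
\item[(ii)] \eqref{FP} holds for $\varphi\in C_c^\infty([0,T)\times\overline\Omega\times D)$, with $\psi\Delta\varphi$ replaced by $-\nabla\psi\cdot\nabla\varphi$.
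\end{itemize}
\end{definition}

Our existence theorem includes (i) and (ii). Our nonexistence theorem assumes neither.

\begin{theorem}[Barrett \& S\"uli {\cite[Theorem 6.1]{BS}}]\label{thm:BS}
Let $\vartheta>1$, and suppose that $U_i(s)=c_is^\vartheta+c_i'$ for large $s$, with $c_i>0$. Then, for all data \eqref{data}, there is a weak solution with finite Fisher information.
\end{theorem}

\begin{remark}
In \cite{BS} the energy inequality is printed with $\langle f,u\rangle$ replaced by its upper bound $\frac\nu2\|\nabla u\|^2+\frac1{2\nu}\|f\|_{V'}^2$. That bound is applied once, in the first estimate of Section 4.1 there. If it is omitted, the rest of the proof is unchanged and gives \eqref{EI}. Indeed, the time-discrete forces converge strongly in $L^2(0,T;V')$ and the velocities converge weakly in $L^2(0,T;V)$, so the work term passes to the limit. $\diamond$
\end{remark}

We shall use the Gibbs inequality for probability densities $\psi$ and $\pi$ on $D$:
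\begin{equation}\label{gibbs}
\int_D\phi\,\psi\le\int_D\psi\log\frac\psi\pi+\log\int_D{\rm e}^{\phi}\,\pi .
\end{equation}
We also fix a smooth, concave, nondecreasing function $\theta$ with $\theta(r)=r$ for $r\le1$ and $\theta$ constant for $r\ge3$. We set $\theta_N(r):=N\theta(r/N)$.

\section{Existence for superlinear springs and for planar Hookean chains}\label{sec:exist}

\begin{theorem}\label{thm:exist}
Assume \eqref{data} and one of the following:
\begin{itemize}
\item[(a)] $d\in\{2,3\}$, and $U_i(s)/s\to\infty$ as $s\to\infty$ for every $i$;
\item[(b)] $d=2$, the model is Hookean, and $\int_D|q|^2\psi_0\dd q\in L^p(\Omega)$ for some $p>1$.
\end{itemize}
Then there is a weak solution on $(0,T)$ with finite Fisher information.
\end{theorem}

\begin{proof}
\emph{Step 1. Approximation.} We choose potentials $U_i^n$ that equal $U_i$ on $[0,n]$ and are covered by Theorem~\ref{thm:BS} with $\vartheta=2$. In case (a) we interpolate on $[n,n+1]$ between $U_i$ and $c_ns^2$, with $c_n$ large, so that $U^n_i\ge\min(U_i,s^2)$. In case (b) we take $U_i^n(s)=s+(s-n)_+^2/(2n)$. The normalising constants of the Maxwellians $M^n$ converge to that of $M$. Let
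\[
D_n:=\{q:\max_i|q_i|^2\le2n\},\qquad \kappa_n(x):=\int_{D\setminus D_n}\psi_0\dd q,\qquad \psi_0^n:=\psi_0\mathbf 1_{D_n}+\kappa_nM^n .
\]
Then $\psi_0^n\to\psi_0$ in $L^1$. By convexity, the entropy of $\psi_0^n$ relative to $M^n$ is at most
\[
\int_{\Omega\times D_n}\psi_0\log\frac{\psi_0}{M^n}-\int_\Omega(1-\kappa_n)\log(1-\kappa_n),
\]
which tends to $\cE(\psi_0)$.

Let $(u^n,\psi^n)$ be the solutions given by Theorem~\ref{thm:BS}. Their energies, entropies and dissipation integrals are bounded uniformly in $n$. Put $\cU:=1+\sum_iU_i^n(\frac12|q_i|^2)$. By \eqref{gibbs} with $\phi=\cU/2$, the integral $\int_{\Omega\times D}\cU\psi^n$ is bounded uniformly in $n$ and $t$. We claim that
\begin{equation}\label{tight}
\lim_{r\to\infty}\ \sup_n\int_0^T\!\!\int_\Omega\int_{|q|>r}\sum_i(U_i^n)'\,|q_i|^2\,\psi^n=0 .
\end{equation}

\emph{Step 2. Proof of \eqref{tight} in case (a).} Let $\eta(q)\in[0,1]$ be a cut-off with compact support in $\{|q|>r\}$ and $|q||\nabla_q\eta|\le C$. As in \cite{BS1}, we integrate by parts in $q$:
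\[
\int_D\eta\,(U^n_i)'|q_i|^2\psi^n=\int_D\nabla_{q_i}\cdot(\eta q_i)\,\psi^n+2\int_DM^n\eta\sqrt{\hat\psi^n}\;q_i\cdot\nabla_{q_i}\sqrt{\hat\psi^n}.
\]
Let $Y_r:=\int_0^T\int_\Omega\int_{|q|>r}|q|^2\psi^n$. For $r\ge1$, the space-time integral of the right-hand side is at most $C(Y_r+Y_r^{1/2})$. Since $\cU/|q|^2\to\infty$ uniformly in $n$, we have $Y_r\to0$ uniformly in $n$. Letting $\eta$ increase to $1$ on $\{|q|>2r\}$ proves \eqref{tight}.

\emph{Step 3. Proof of \eqref{tight} in case (b).} Here $\sum_i(U_i^n)'|q_i|^2\le4\,\cU$ and $|\nabla_q^2\cU|\le C\cU$. For $s\ge1$ let $\gamma_r(s):=s^2/(s+r)$ and $\gamma:=\theta_N\circ\gamma_r$. Then $0\le s\gamma'\le2\gamma$ and $\gamma''\le\gamma'$. With $\mathcal L$ formed from the $U_i^n$, it follows that
\[
2\lambda\,\mathcal L\gamma(\cU)=\gamma'\sum_iA_{ii}\Delta_{q_i}\cU+(\gamma''-\gamma')\sum_{i,j}A_{ij}\nabla_{q_i}\cU\cdot\nabla_{q_j}\cU\le C\gamma(\cU).
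\]
The function $\gamma(\cU)$ is constant for large $|q|$. Hence $w:=\int_D\gamma(\cU)\psi^n\dd q$ is bounded above and away from zero, and lies in $L^2(0,T;H^1(\Omega))$. It solves a Neumann problem with right-hand side in $L^2$, and
\[
\partial_tw+u^n\cdot\nabla w-\eps\Delta w\le C(1+|\nabla u^n|)\,w .
\]
We test with $w^{p-1}$ and use the planar inequality $\|\phi\|_{L^4}^2\le C\|\phi\|\,\|\phi\|_{H^1}$ for $\phi=w^{p/2}$. This gives
\[
\frac{\rm d}{{\rm d}t}\|w\|_{L^p}^p\le C(1+\|\nabla u^n\|^2)\|w\|_{L^p}^p .
\]
We apply Gronwall's lemma and let $N\to\infty$, to obtain
\[
\Big\|\int_D\gamma_r(\cU)\psi^n(t)\dd q\Big\|_{L^p}\le C\Big\|\int_D\gamma_r(1+\tfrac12|q|^2)\psi_0\dd q\Big\|_{L^p}+\frac Cr ,
\]
with $C$ independent of $n$ and $r$. The right-hand side tends to $0$ as $r\to\infty$, by dominated convergence. Since $\cU\le2\gamma_r(\cU)$ where $|q|^2\ge2r$, \eqref{tight} follows.

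\emph{Step 4. Passage to the limit.} By \eqref{tight}, $\sigma^n$ is bounded in $L^1$. So $\partial_tu^n$ is bounded in $L^1$ in time, with values in the dual of a space of solenoidal $H^3$ fields. For each ball $B\subset D$, the sequence $\psi^n$ is bounded in $L^2(0,T;W^{1,1}(\Omega\times B))$, and \eqref{FP} bounds $\partial_t\psi^n$ in a negative Sobolev space. By the Aubin--Lions--Simon theorem \cite[Corollary 4]{Simon} and the bound on $\int\cU\psi^n$, a subsequence satisfies
\[
u^n\to u\ \text{in }L^2((0,T)\times\Omega),\qquad \nabla u^n\rightharpoonup\nabla u\ \text{in }L^2,\qquad \psi^n\to\psi\ \text{in }L^1\text{ and a.e.}
\]
Now \eqref{tight} gives $\sigma^n\to\sigma$ in $L^1$. Integrals in $q$ of $\psi^n$ against test functions are bounded and converge a.e.\ along a subsequence, so they converge in $L^2$. This handles the transport and drag terms. The diffusion term converges because $\nabla\psi^n=2\sqrt{\psi^n}\,\nabla\sqrt{\psi^n}$ is the product of a strongly and a weakly convergent sequence. Finally, the energy inequality follows from weak lower semicontinuity and from Fatou's lemma applied to $M^n(\hat\psi^n\log\hat\psi^n-\hat\psi^n+1)\ge0$.
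\end{proof}

\section{Construction of the data in three dimensions}\label{sec:data}

From now on $d=3$, the model is Hookean and $0\in\Omega$. We write $x=(x_1,x')$, $q_i=(q_{i1},q_i')$, $\sigma_\perp:=\sigma_{22}+\sigma_{33}$ and $S:={\rm diag}(1,-\frac12,-\frac12)$. For small $t>0$ we set
\[
L:=|\log t|,\quad R:=\log L,\quad \ell:=R\sqrt t,\quad \mu:=L^{-19/20},\quad \bar m:=\mu\sqrt t,\quad a:=\frac{t\bar m'}{2\bar m}=\frac14+\frac{19}{40L}.
\]
We consider only times so small that $a\le\frac13$ and $\ell$ is increasing. The letters $c,C$ denote positive constants independent of $t$ and of the parameters $j,\delta$ introduced below. Thus $R^C$ is some fixed power of $\log L$. The symbol $\err$ stands for any quantity of size at most ${\rm e}^{-cR^2}$. Such a quantity is smaller than every power of $1/L$ as $t\to0$, and it absorbs factors $R^C$.

\subsection{The reference flow and the force}

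\begin{lemma}\label{lem:W}
There is a solenoidal $W\in C_c^\infty(\R^3)$ such that $W=Sx$ for $|x|\le1$ and
\begin{equation}\label{strain}
-\tfrac34|\xi|^2\le\xi\cdot(\nabla W)\xi\le|\xi|^2-\tfrac12|\xi'|^2\qquad\text{everywhere, for all }\xi\in\R^3 .
\end{equation}
\end{lemma}

The proof is in the Appendix. Fix $\Lambda\ge64$ such that $\supp W\subset B_{\Lambda/64}$. For large $n$ put
\[
t_n:=\Lambda^{-2n},\qquad \ell_n:=\ell(t_n),\qquad W_n:=\ell_nW(\cdot/\ell_n).
\]
Then $\Lambda/2\le\ell_{n-1}/\ell_n\le\Lambda$, so $\supp W_n\subset B_{\ell_{n-1}/32}$. Let $\omega$ be smooth and nondecreasing, with $\omega=0$ on $(-\infty,\frac12]$ and $\omega=1$ on $[1,\infty)$. Define
\[
\cW(t):=\big(1-\omega(t/t_n)\big)W_n+\omega(t/t_n)W_{n-1}\quad\text{for }t\in[t_{n+1},t_n],\qquad \bar u:=\frac at\,\cW .
\]
The field $\cW(t)$ is smooth in $(t,x)$ and satisfies \eqref{strain}. It equals $Sx$ on $B_{\ell(t)}$ and vanishes outside $B_{C\ell(t)}$.

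Given a rate $\alpha(t)$, a Gaussian probability density with mean $x_c$ and diagonal covariance $\Sigma$ solves
\begin{equation}\label{gauss}
\partial_tg+\alpha\,Sx\cdot\nabla g=\eps\Delta g
\end{equation}
if $x_c'=\alpha Sx_c$ and $\Sigma'=2\alpha S\Sigma+2\eps I$. The \emph{central Gaussian} $g$ is the solution with $\alpha=a/t$, $x_c=0$ and
\[
\Sigma(t)=2\eps\int_0^t\big(\bar m(t)/\bar m(t')\big)^{S}\dd t' .
\]
Since $a\le\frac13$ and $a\to\frac14$, the matrix $\Sigma(t)/t$ has a positive definite limit as $t\to0$.

The reference stress is $\bar\sigma:=\bar m\,g\,e_1\otimes e_1$. For small $t$ the force is
\begin{equation}\label{force}
f:=\partial_t\bar u+(\bar u\cdot\nabla)\bar u-\nu\Delta\bar u-k\,\nabla\cdot\bar\sigma ,
\end{equation}
and we cut it off smoothly at a small positive time. By scaling,
\begin{equation}\label{fbound}
\|f\|_{L^{6/5}}\le R^Ct^{-1/4},\qquad \|f\|\le R^Ct^{-3/4},\qquad \|\bar u\|^2\le R^Ct^{1/2}.
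\end{equation}
In particular $f\in L^2(0,T;V')$.

\subsection{The initial density}

Fix $\chi_0\in C_c^\infty(B_1)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B_{1/2}$. For $j\ge j_0$, with $j_0$ large, let $n:=j^{10}$, $\tau_j:=t_n$ and $x_j:=\frac14\ell_{n-1}e_2$. The seeds are
\[
b_j(t,x):=j^{-2}\,\bar m(\tau_j)^{1/2}\,\tau_j^{-3/4}\,\chi_0\Big(\frac{x-x_j}{\sqrt{\tau_j}}\Big)\big(1-\omega(2t/\tau_j)\big),\qquad b:=\sum_{j\ge j_0}b_j .
\]
Their supports are disjoint, and $b_j=0$ for $t\ge\tau_j/2$. Moreover,
\begin{equation}\label{disjoint}
b(t)=0\quad\text{on }\supp\cW(t).
\end{equation}
With $\mathbf b:=(b\,e_1,0,\dots,0)\in D$, the initial data are
\begin{equation}\label{init}
u_0:=0,\qquad \psi_0(x,q):=M\big(q-\mathbf b(0,x)\big).
\end{equation}
We have $\|b_j(0)\|_{L^3}\le Cj^{-2}$. Hence $b(0)\in L^3(\Omega)$ and $\cE(\psi_0)=\frac12\|b(0)\|^2<\infty$, so \eqref{data} holds.

To follow the $j$th seed we use the Gaussian $g_j$ that solves \eqref{gauss} with $\alpha=\omega(t/\tau_j)a/t$, $x_c(0)=x_j$ and $\Sigma(0)=\tau_jI$. We use it for $0\le t\le2L(\tau_j)\tau_j$. To treat $g$ and $g_j$ together, put $r^2:=t$ for $g$ and $r^2:=t+\tau_j$ for $g_j$. Let $\mathcal B(t)$ be the ball with centre $x_c(t)$ and radius $\frac14\ell(r^2)$. In both cases
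\begin{equation}\label{ball}
cr^2I\le\Sigma\le Cr^2I,\quad |x_c|\le C\ell(r^2),\quad 0\le\alpha\le Cr^{-2},\quad\text{and}\quad \bar u=\alpha Sx\ \text{ on }\mathcal B(t).
\end{equation}
Only the last assertion for $g_j$ needs comment. For $t\le\tau_j$ we have $\frac15\ell_{n-1}\le|x_c|\le\frac14\ell_{n-1}$, and the radius is at most $\ell_{n-1}/64$. So $\mathcal B(t)$ lies in the annulus $\ell_{n-1}/32\le|x|\le\ell_{n-1}$, where $\cW=\omega(t/\tau_j)Sx$. For $t\ge\tau_j$ it lies in $\{|x|\le\max(\ell_{n-1},\ell(t))\}$, where $\cW=Sx$.

Finally, we attach to each Gaussian a weight $h(t)$ with $h'=-2\alpha h$. For $g$ we take $h=1/\bar m$. For $g_j$ we take $h=1/\bar m$ when $t\ge\tau_j$, so that $h$ is comparable to $1/\bar m(\tau_j)$ when $t\le\tau_j$.

\section{Relative entropy estimates}\label{sec:entropy}

In Sections~\ref{sec:entropy} and \ref{sec:lower} we suppose that $(u,\psi)$ is a weak solution on some time interval, with the data \eqref{force} and \eqref{init}. All statements concern sufficiently small $t$. Define
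\[
v:=u-\bar u,\qquad B:=\int_Dq_{11}\psi\dd q,\qquad e:=\int_D\psi\log\frac{\psi}{M(q-\mathbf b)}\dd q=\int_D\psi\log\hat\psi\dd q-bB+\tfrac12b^2 .
\]
By \eqref{gibbs} with $\phi=|q-\mathbf b|^2/(2+2\kappa)$, where $0<\kappa\le1$,
\begin{equation}\label{moment}
\int_D|q-\mathbf b|^2\psi\dd q\le2(1+\kappa)\,e+C\log(2/\kappa),\qquad\text{and so}\qquad \tr\sigma\le C(e+b^2+1).
\end{equation}
In particular $(1+|u|+|\nabla u|)|q|\psi$ is integrable. After cutting off and mollifying in $q$, we may therefore use in \eqref{FP} test functions of linear growth in $q$ whose first and second $q$-derivatives are bounded.

With $E$ as in \eqref{EI}, put
\[
Q_0:=E+k\Big(\tfrac12\|b\|^2-\int_\Omega bB\Big),\qquad Q:=Q_0-\int_\Omega u\cdot\bar u+\tfrac12\|\bar u\|^2 .
\]
Then \eqref{EI} states that, for a.e.\ $t$,
\begin{equation}\label{Q}
Q_0\ge\tfrac12\|u\|^2+k\int_\Omega e,\qquad Q\ge\tfrac12\|v\|^2+k\int_\Omega e .
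\end{equation}
This is the only use that we make of the energy inequality.

\begin{lemma}\label{lem:seed}
The function $Q_0$ is absolutely continuous, with $Q_0(0)=0$. For $w=u$ and for $w=v$,
\[
k\frac{\rm d}{{\rm d}t}\Big(\tfrac12\|b\|^2-\int_\Omega bB\Big)\le\frac\nu2\|\nabla w\|^2+\frac\beta t\Big(\bar m+k\int_\Omega e\Big),
\]
where $\beta:=C\sqrt t+C\sum_jj^{-2}(t/\tau_j)^{1/3}\mathbf 1_{\{t\le\tau_j\}}$. For every $N$, the function $R^N\beta/t$ is integrable near $t=0$.
\end{lemma}

\begin{proof}
Write $\bar m_j:=\bar m(\tau_j)$ and $Y_j:=\bar m_j+\int_\Omega e$. By \eqref{moment}, the integral of $\tr\sigma$ over $\supp b_j$ is at most $CY_j$. On this set $u=w$ by \eqref{disjoint}, and the $L^2$ norm of $w$ there is at most $C\sqrt{\tau_j}\,\|\nabla w\|$ by the Sobolev inequality. Testing \eqref{FP} with $b_jq_{11}$ gives, for $t\le\tau_j$,
\begin{align*}
\Big|\frac{\rm d}{{\rm d}t}\int_\Omega b_jB\Big|
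&\le Cj^{-2}\bar m_j^{1/2}\tau_j^{-3/4}\int_{\supp b_j}\big(\tau_j^{-1}+\tau_j^{-1/2}|w|+|\nabla w|\big)\sqrt{\tr\sigma}\\
&\le Cj^{-2}\bar m_j^{1/2}\big(\tau_j^{-1}+\tau_j^{-3/4}\|\nabla w\|\big)Y_j^{1/2}
\le j^{-2}\Big(\frac{\nu}{4k}\|\nabla w\|^2+\frac{C}{\tau_j}Y_j\Big).
\end{align*}
Since $2a\le\frac23$, we have $\bar m_j\le(\tau_j/t)^{2/3}\bar m(t)$. Also, $\|b_j\|$ is nonincreasing. Summing over $j$ proves the inequality and the absolute continuity. The identity $Q_0(0)=0$ follows from $B(0)=b(0)$. The last assertion holds because $\sum_jj^{-2}(\log j)^N<\infty$.
\end{proof}

We now pass to the variables $s:=\log t=-L$ and $y:=x/\sqrt t$, and denote ${\rm d}/{\rm d}s$ by a dot. The rescaled fields are
\[
\tilde v:=\sqrt t\,v\ \ (\text{extended by }0),\qquad \tilde g:=t^{3/2}g,\qquad \tilde\sigma:=t^{3/2}\sigma/\bar m ,
\]
and their norms and derivatives are taken in $y$. Set
\[
m:=\frac{2Q}{k\bar m},\qquad P:=\frac1{\bar m}\int_\Omega\sigma:\nabla\cW,\qquad m_\perp:=\frac1{\bar m}\int_{\supp\cW}\sigma_\perp,\qquad \Gamma:=\int\tilde g\,\partial_1\tilde v_1\dd y,
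\]
\[
X:=m-P+\sqrt t\,(1+m),\qquad \cD:=X+\mu^{-1}\|\nabla\tilde v\|^2 .
\]

\begin{lemma}\label{lem:energy}
We have $X\ge0$ and
\begin{gather}
\mu^{-1}\|\tilde v\|_{H^1}^2+m_\perp\le C\cD,\qquad m\le P+\cD,\qquad |\Gamma|\le C\sqrt{\mu\cD},\label{coerc}\\
\dot m\le2\Gamma-c\,\cD+C\beta(1+m).\label{mdot}
\end{gather}
\end{lemma}

\begin{proof}
We use \eqref{strain}, then \eqref{disjoint} and \eqref{moment} with $\kappa=t$, and finally \eqref{Q}:
\[
P+\tfrac12m_\perp\le\frac1{\bar m}\int_{\supp\cW}\tr\sigma\le\frac{2(1+t)}{\bar m}\int_\Omega e+\frac{CL\ell^3}{\bar m}\le m-\frac{\|\tilde v\|^2}{k\mu}+\sqrt t\,(1+m).
\]
Thus $X\ge\|\tilde v\|^2/(k\mu)+\frac12m_\perp$, and \eqref{coerc} follows. Testing \eqref{NS} with $\bar u$ and inserting \eqref{force}, we obtain
\[
\frac{\rm d}{{\rm d}t}\Big(E-\int_\Omega u\cdot\bar u+\tfrac12\|\bar u\|^2\Big)=-\nu\|\nabla v\|^2-\int_\Omega v\cdot(\nabla\bar u)v+k\int_\Omega\sigma:\nabla\bar u+k\int_\Omega\bar\sigma:\nabla v .
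\]
We add the inequality of Lemma~\ref{lem:seed} with $w=v$ and use the lower bound in \eqref{strain}. The result is
\[
\dot m\le-2a(m-P)+\frac{3a}2\,\frac{\|\tilde v\|^2}{k\mu}-\frac{\nu}{k\mu}\|\nabla\tilde v\|^2+2\Gamma+C\beta(1+m).
\]
The first two terms add up to at most $-\frac a2X+\sqrt t\,(1+m)$. This proves \eqref{mdot}.
\end{proof}

The next lemma shows that the stress is close to $\bar\sigma$, in a weak sense, when $\cD$ is small.

\begin{lemma}\label{lem:mom}
Let $J$ be an $s$-interval of length $1$. Let $\zeta\in C_c^\infty(J\times B_{CR})$ be solenoidal, with $|\zeta|+|\partial_s\zeta|\le CR$ and $|\nabla\zeta|\le C$. Then
\begin{equation}\label{mom}
\Big|\int_J\!\int(\tilde\sigma-\tilde g\,e_1\otimes e_1):\nabla\zeta\Big|\le R^C\Big(\frac1\mu\int_J\cD\Big)^{1/2}+C\int_J\cD .
\end{equation}
Moreover,
\begin{equation}\label{minm}
\min_Jm\le2+R^C\Big(\frac1\mu\int_J\cD\Big)^{1/2}+C\int_J\cD .
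\end{equation}
\end{lemma}

\begin{proof}
With $\tilde u:=\sqrt t\,\bar u=O(R)$, equations \eqref{NS} and \eqref{force} give, against solenoidal test functions,
\[
\partial_s\tilde v-\tfrac12(\tilde v+y\cdot\nabla\tilde v)+\nabla\cdot(\tilde v\otimes\tilde v+\tilde u\otimes\tilde v+\tilde v\otimes\tilde u)-\nu\Delta\tilde v=k\mu\,\nabla\cdot(\tilde\sigma-\tilde g\,e_1\otimes e_1).
\]
We test with $\zeta/\mu$. The terms linear in $\tilde v$ contribute at most $\mu^{-1}R^C\|\tilde v\|_{H^1}$, and the quadratic term at most $C\mu^{-1}\|\tilde v\|^2$. So \eqref{mom} follows from \eqref{coerc}.

Now take $\zeta=\phi(s)\,t^{-1/2}\cW(t,\sqrt t\,y)$, where $\phi\ge0$ is a translate of a fixed bump function of integral $1$. Then $\int\tilde\sigma:\nabla\zeta=\phi P$ and $\int\tilde g\,\partial_1\zeta_1=\phi\,(1+\err)$. Since $m\le P+\cD$, we obtain \eqref{minm}.
\end{proof}

\begin{lemma}\label{lem:apriori}
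We have $m\le R^C$, and $\int_J\cD\le R^C$ for every $s$-interval $J$ of length at most $1/\mu$. For each of the Gaussians $g$ and $g_j$,
\begin{equation}\label{local}
\int_{\mathcal B(t)}h\tr\sigma\le R(r^2)^C .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:seed} with $w=u$ gives $Q_0'\le C\|f\|_{V'}^2+\beta(\bar m+Q_0)/t$. By \eqref{fbound} and Gronwall's lemma, $Q_0\le R^C\sqrt t$. As $Q\le2Q_0+\|\bar u\|^2$, we have the rough bound $m\le L^2$.

Let $\hat m:=(1+m)\exp(-C\int_{-\infty}^s\beta)$, which is comparable to $1+m$. By \eqref{coerc} and \eqref{mdot},
\begin{equation}\label{mhat}
\dot{\hat m}\le-c\,\cD+C\mu .
\end{equation}
On $J=[s,s+1]$, \eqref{mhat} and \eqref{minm} give
\[
\hat m(s+1)\le\hat m(s)-c\int_J\cD+C\mu,\qquad \hat m(s+1)\le\min_J\hat m+C\mu\le R^C+\frac C\mu\int_J\cD .
\]
Eliminating $\int_J\cD$ yields $(1+c\mu)\,\hat m(s+1)\le\hat m(s)+\mu R^C$. We iterate this over the $\lceil L\rceil$ unit intervals preceding $s=-L$, on which $\mu$ and $R$ vary by bounded factors. Since $\mu L=L^{1/20}$,
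\[
\hat m(s)\le CL^2\exp(-cL^{1/20})+R^C\le R^C .
\]
The bound on $\int_J\cD$ now follows from \eqref{mhat}.

On $\mathcal B(t)$ we have $b=0$, except for $g_j$ with $t\le\tau_j$, when $b=b_j$. By \eqref{moment} and \eqref{Q}, in all cases $\int_{\mathcal B(t)}\tr\sigma\le C(Q+\bar m(r^2))\le R(r^2)^C\bar m(r^2)$. This is \eqref{local}.
\end{proof}

\section{Lower bounds on the elongation}\label{sec:lower}

Put $\Phi_0(\eta):=|\eta|$ and, for $0<\delta\le1$,
\[
\Phi_\delta(\eta):=\int_0^{|\eta|}\min\{1,(\delta\log\xi-1)_+\}\dd\xi .
\]
These functions are even, convex and $1$-Lipschitz. They satisfy $\Phi_\delta^2\in W^{2,\infty}_{\rm loc}$ and $|\eta\Phi_\delta'-\Phi_\delta|\le\delta|\eta|$. For $\delta>0$,
\begin{equation}\label{Phi}
|\eta|-{\rm e}^{2/\delta}\le\Phi_\delta(\eta)\le|\eta|\,\mathbf 1_{\{|\eta|>{\rm e}^{1/\delta}\}} .
\end{equation}
Fix one of the Gaussians, with its rate $\alpha$ and weight $h$, and define
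\[
\rho:=\Big(\sum_i\int_D\Phi_\delta(\sqrt h\,q_{i1})^2\,\psi\dd q\Big)^{1/2}.
\]
Thus $\rho^2=h\sigma_{11}$ when $\delta=0$. When $\delta>0$ is small, $\rho$ counts only very long chains.

\begin{lemma}\label{lem:root}
Let $w:=u-\alpha Sx$ and $F:=|\nabla w|\big(\sqrt{h\sigma_\perp}+\delta\sqrt{h\tr\sigma}\big)+C\sqrt{h\tr\sigma}$. Then $\nabla\sqrt\rho\in L^2_{\rm loc}$ and, in the sense of distributions,
\begin{equation}\label{root}
\partial_t\rho+\nabla\cdot(u\rho)-\eps\Delta\rho\ge4\eps|\nabla\sqrt\rho|^2+\rho\,\partial_1w_1-F .
\end{equation}
For $g_j$ the inequality holds up to $t=0$, with the initial value of $\rho$ computed from $\psi_0$.
\end{lemma}

\begin{proof}
Let $\eta_i:=\sqrt h\,q_{i1}$, $\Psi:=\theta_N\circ\Phi_\delta$ and $c_N:=\sum_i\int_D\Psi(\eta_i)^2\psi\dd q$. The function $c_N$ is bounded. By \eqref{FP} it solves $\partial_tc_N+\nabla\cdot(uc_N)-\eps\Delta c_N=r_N$, where $r_N\in L^1_{\rm loc}$ is given by
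\[
r_N=\sum_i\int_D\Big\{2\Psi\Psi'(\eta_i)\Big[\partial_1w_1\,\eta_i+\sqrt h\,\nabla'w_1\cdot q_i'-\frac1{2\lambda}\sum_lA_{il}\eta_l\Big]+\frac{hA_{ii}}{2\lambda}(\Psi^2)''(\eta_i)\Big\}\psi\dd q .
\]
Here the term containing $h'$ has cancelled the contribution of $\alpha Sx$ to the drag. We have
\[
|\Psi'|\le1,\qquad (\Psi^2)''\ge-C\Psi/N,\qquad |\eta\Psi'-\Psi|\le\delta|\eta|+|\eta|\mathbf 1_{\{|\eta|>N\}} .
\]
By the Cauchy--Schwarz inequality in $q$, therefore, $r_N\ge2c_N\,\partial_1w_1-2\sqrt{c_N}\,F_N$, where
\[
F_N:=F+|\nabla w|\Big(\sum_i\int_{|\eta_i|>N}\eta_i^2\psi\dd q\Big)^{1/2}+\frac{Ch}N .
\]
By dominated convergence, $F_N\to F$ in $L^1_{\rm loc}$.

We mollify the equation for $c_N$ in $x$. The commutator in the transport term tends to $0$ in $L^1_{\rm loc}$, by \cite[Lemma II.1]{DL}. We apply the chain rule to $\varrho:=\sqrt{c_N+\kappa}$, $\kappa>0$, and remove the mollifier, using lower semicontinuity for the gradient term. This gives
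\[
\partial_t\varrho+\nabla\cdot(u\varrho)-\eps\Delta\varrho\ge4\eps|\nabla\sqrt\varrho|^2+\frac{c_N}{\varrho}\,\partial_1w_1-F_N .
\]
If $\alpha$ is bounded near $t=0$, the mollified function attains its initial value, so test functions need not vanish at $t=0$. Finally we let $\kappa\to0$ and $N\to\infty$. Then $\varrho\to\rho$ in $L^2_{\rm loc}$, and lower semicontinuity gives \eqref{root}.
\end{proof}

In the next definitions and in part (i) of the next lemma, $g$ denotes either type of Gaussian. Let $\chi:=\chi_0\big(4(x-x_c)/\ell(r^2)\big)$, which is supported in $\mathcal B(t)$, and define
\[
Z:=\int\chi\sqrt g\,\rho\dd x,\qquad z:=\rho/\sqrt g .
\]
By \eqref{local}, $Z\le R^C$. For the central Gaussian, $\chi=1$ on $\mathcal B_0:=\{|y|\le R/8\}$, and we set
\[
\cI:=\int_{\mathcal B_0}\tilde g\,|\nabla_y\sqrt z|^2\dd y .
\]

\begin{lemma}\label{lem:Z}
{\rm(i)} For each Gaussian, with $R$ and $\err$ evaluated at time $r^2$,
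\begin{equation}\label{crude}
r^2Z'\ge-R^C\big(r^{-1/2}\|v\|+r^{1/2}\|\nabla v\|\big)-\err
\end{equation}
in the sense of distributions, up to $t=0$ for $g_j$. In particular $Z$ has a right-continuous representative of locally bounded variation with no downward jumps.

{\rm(ii)} For the central Gaussian,
\begin{equation}\label{poinc}
\|\tilde g\,(z-Z)\|_{L^2(\mathcal B_0)}\le R^C\sqrt\cI+\err .
\end{equation}
On any interval on which $Z\ge L^{-1/4}$,
\begin{equation}\label{logZ}
\frac{\rm d}{{\rm d}s}\log Z\ge\Gamma+2\eps\,\frac{\cI}Z-L^{-1/5}(\cD+\delta^2)-\err .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma:=\sqrt g$. By \eqref{gauss}, $\partial_t\gamma+\alpha Sx\cdot\nabla\gamma=\eps\Delta\gamma+4\eps|\nabla\sqrt\gamma|^2$. By \eqref{ball}, $w=v$ on $\mathcal B(t)$. We test \eqref{root} with $\chi\gamma$ and integrate the resulting term $2\eps\rho\chi\Delta\gamma$ by parts. The gradient terms combine into
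\[
4\eps\chi\big|\sqrt\gamma\,\nabla\sqrt\rho-\sqrt\rho\,\nabla\sqrt\gamma\big|^2=4\eps\chi g|\nabla\sqrt z|^2,
\]
and we obtain
\begin{equation}\label{Zdot}
Z'\ge4\eps\int\chi g|\nabla\sqrt z|^2+\int\chi gz\big(\partial_1v_1+\tfrac12v\cdot\nabla\log g\big)-\int\chi\gamma F+\int\rho\gamma\,(\partial_t\chi+u\cdot\nabla\chi+\eps\Delta\chi).
\end{equation}
On the support of the derivatives of $\chi$ we have $\gamma\le r^{-3/2}\err$. By \eqref{ball} and \eqref{local}, the last integral is therefore at most $r^{-2}\err\,(1+r^{-1/2}\|v\|)$ in size. Next, $\gamma+r|\nabla\gamma|\le Cr^{-3/2}$. Applying \eqref{local} and the Cauchy--Schwarz inequality to the second and third integrals gives \eqref{crude}.

For (ii), let $\kappa$ be the mean of $\sqrt z$ over $\mathcal B_0$ with weight $\tilde g$. The Gaussian Poincar\'e inequality on a convex set \cite{BL} gives $\|\sqrt{\tilde g}\,(\sqrt z-\kappa)\|^2_{L^2(\mathcal B_0)}\le C\cI$. Since $|\nabla\log\tilde g|\le CR$ on $\mathcal B_0$, the Sobolev inequality yields
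\[
\|\sqrt{\tilde g}\,(\sqrt z-\kappa)\|_{L^6(\mathcal B_0)}\le CR\sqrt\cI .
\]
By \eqref{local} we have $\int_{\mathcal B_0}\tilde gz^2\le R^C$, and so $\|\sqrt{\tilde g}\,(\sqrt z+\kappa)\|_{L^4(\mathcal B_0)}\le R^C$. H\"older's inequality now gives $\|\tilde g(z-\kappa^2)\|_{L^2(\mathcal B_0)}\le R^C\sqrt\cI$. Integrating over $\mathcal B_0$, we find $|Z-\kappa^2|\le R^C\sqrt\cI+\err$. This proves \eqref{poinc}.

Put $\Theta:=\partial_1\tilde v_1+\frac12\tilde v\cdot\nabla\log\tilde g$. Since $\tilde v$ is solenoidal, $\int\tilde g\,\Theta=\Gamma$. By \eqref{poinc} and the smallness of $\tilde g$ outside $\mathcal B_0$,
\[
\Big|\int\chi\tilde gz\,\Theta-Z\Gamma\Big|\le(R^C\sqrt\cI+\err)\|\tilde v\|_{H^1}\le2\eps\cI+R^C\|\tilde v\|_{H^1}^2+\err .
\]
Also, $t\int\chi\gamma F\le R^C\|\nabla\tilde v\|(\sqrt{m_\perp}+\delta)+\err$. We multiply \eqref{Zdot} by $t$ and use \eqref{coerc}, to obtain
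\[
\dot Z\ge2\eps\cI+Z\Gamma-R^C\sqrt\mu\,(\cD+\delta^2)-\err .
\]
If $Z\ge L^{-1/4}$, then $R^C\sqrt\mu/Z\le R^CL^{-9/40}\le L^{-1/5}$. Dividing by $Z$ gives \eqref{logZ}, since the singular part of $\dot Z$ is nonnegative.
\end{proof}

\section{Nonexistence of weak solutions to the three-dimensional Hookean model}\label{sec:non}

\begin{theorem}\label{thm:main}
Let $d=3$ and $U_i(s)=s$ for all $i$, and let $\Omega,T,K,A,\nu,k,\lambda,\eps$ be arbitrary. There exist $b_0\in L^3(\Omega)$ and a force
\[
f\in L^2(0,T;L^{6/5}(\Omega))\cap L^1(0,T;L^2(\Omega)),
\]
smooth for $t>0$, with the following property. The data
\[
u_0=0,\qquad \psi_0(x,q)=M\big(q_1-b_0(x)e_1,q_2,\dots,q_K\big),\qquad f
\]
satisfy \eqref{data}, but they admit no weak solution on $(0,T')$ for any $T'\in(0,T]$. The norms of $b_0$ and $f$ in these spaces can be taken arbitrarily small.
\end{theorem}

\begin{proof}
We take the data \eqref{force} and \eqref{init}. They are small if $j_0$ is large and $f$ is cut off early. Suppose that a weak solution exists. We denote by $Z_\delta$ the functional of Section~\ref{sec:lower} for the central Gaussian, and by $Z^j$ the functional for $g_j$ with $\delta=0$.

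\smallskip
\emph{Step 1. Each seed reaches the central Gaussian.} Let $j$ be large and $\tau:=\tau_j$. In this step $L,R,\mu$ are evaluated at $\tau$, so that $j^{-2}$ is comparable to $L^{-1/5}$. Since $\sigma_{11}(0)\ge b_j(0)^2$, we have $Z^j(0)\ge cj^{-2}$.

We integrate \eqref{crude} over $(0,2L\tau)$. By \eqref{Q} and Lemma~\ref{lem:apriori},
\[
\sup_{t\le\tau}\|v\|^2+\int_0^\tau\|\nabla v\|^2\dd t\le R^C\bar m(\tau)+\int_{-\infty}^{\log\tau}\bar m\,\cD\dd s\le R^C\mu\sqrt\tau .
\]
So $Z^j$ decreases by at most $R^C\sqrt\mu$ on $(0,\tau)$. The interval $(\tau,2L\tau)$ has $s$-length $\log(2L)$. By \eqref{coerc} and Lemma~\ref{lem:apriori}, the decrease there is at most $R^C\int\sqrt{\mu\cD}\dd s+\err\le R^C\sqrt\mu$. Since $\sqrt\mu=L^{-19/40}$, we conclude that $Z^j\ge cL^{-1/5}$ on $(0,2L\tau)$.

For $t\ge\tau$ the Gaussians $g_j$ and $g$ have the same rate and the same weight $h$. The difference of their covariances solves $\Sigma'=2\alpha S\Sigma$, so it is at most $C\tau(t/\tau)^{2/3}$. For $L\tau\le t\le2L\tau$, therefore, the covariances differ by at most $CL^{-1/3}t$, and the means differ by at most $CRL^{-1/2}\sqrt t$. Hence $g_j\le2g$ on $\mathcal B_0$. The part of $Z^j$ that comes from outside $\mathcal B_0$ is $\err$. Thus
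\begin{equation}\label{seeded}
Z_0\ge cL^{-1/5}\qquad\text{for }L(\tau_j)\tau_j\le t<2L(\tau_j)\tau_j .
\end{equation}

\emph{Step 2. A lower bound at all small times.} The $s$-interval $J$ from $L(\tau_j)\tau_j$ to $L(\tau_{j-1})\tau_{j-1}$ has length at most $Cj^9\le CL^{9/10}\le1/\mu$. By \eqref{coerc} and Lemma~\ref{lem:apriori},
\[
\int_J\big(|\Gamma|+L^{-1/5}\cD+\err\big)\le R^C(L^{9/10}\mu)^{1/2}+R^CL^{-1/5}\longrightarrow0\qquad\text{as }j\to\infty .
\]
By \eqref{logZ}, as long as $Z_0\ge L^{-1/4}$, the function $Z_0$ cannot fall below half of its value at the start of $J$. That value satisfies \eqref{seeded}, and $Z_0$ has no downward jumps, so the threshold $L^{-1/4}$ is never reached. Hence $Z_0\ge cL^{-1/5}$ for all small $t$.

\smallskip
\emph{Step 3. A sequence of good times.} Define $\mathcal Y_\delta:=m-2\log Z_\delta$. When we combine \eqref{mdot} and \eqref{logZ}, the terms containing $\Gamma$ cancel. Wherever $Z_\delta\ge L^{-1/4}$, we obtain
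\begin{equation}\label{lyap}
\dot{\mathcal Y}_\delta\le-c\,\cD-R^{-C}\cI+\delta^2+\beta_1,\qquad \beta_1:=R^C\beta+\err .
\end{equation}
The function $\beta_1$ is independent of $\delta$ and is integrable near $s=-\infty$.

Take $\delta=0$. By Step 2 and Lemma~\ref{lem:apriori}, $|\mathcal Y_0|\le R^C$. Hence $\int_{-2L}^{-L}(\cD+\cI)\dd s\le R^C$ for every large $L$. So $[-2L,-L]$ contains two adjacent unit intervals $J_1<J_2$ with
\[
\int_{J_1\cup J_2}(\cD+\cI)\dd s\le R^C/L .
\]
On each of them the right-hand side of \eqref{mom} is at most $R^CL^{-1/40}$, which tends to $0$. By \eqref{minm}, $\min_{J_1}m\le3$. By \eqref{mhat}, $m\le4$ on $J_2$.

As $t\to0$, $\tilde g$ converges to a nondegenerate Gaussian $g_\infty$. The field $\partial_1g_\infty\,e_1$ has nonzero curl. So there is a solenoidal $\zeta^0\in C_c^\infty(\R^3)$ with $\int g_\infty\,\partial_1\zeta^0_1=1$. Its support lies in $\mathcal B_0$ for small $t$. We have $\tilde\sigma_{11}=\tilde gz^2$, and the other entries of $\tilde\sigma$ are bounded by $(\tr\tilde\sigma\;\tilde\sigma_\perp)^{1/2}$. By \eqref{local}, \eqref{coerc} and \eqref{poinc},
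\[
\Big|\int\tilde\sigma:\nabla\zeta^0-Z_0^2\int\tilde g\,\partial_1\zeta^0_1\Big|\le R^C\big(\sqrt\cD+\sqrt\cI\big)+\err .
\]
We apply \eqref{mom} on $J_2$ with $\zeta=\phi(s)\zeta^0(y)$, where $\phi$ is the bump function used in Lemma~\ref{lem:mom}. This gives
\[
\int_{J_2}\phi\,(Z_0^2-1)\Big(\int\tilde g\,\partial_1\zeta^0_1\dd y\Big)\dd s\longrightarrow0\qquad\text{as }L\to\infty .
\]
The inner integral tends to $1$, so $Z_0\ge\frac12$ on a subset of $J_2$ of positive measure. We have thus found arbitrarily negative times $s_*=-L_*$ at which
\begin{equation}\label{good}
m(s_*)\le4,\qquad Z_0(s_*)\ge\tfrac12 .
\end{equation}

\emph{Step 4. Energy at infinite elongation.} Fix $s_0$ so negative that all the preceding estimates hold for $s\le s_0$, that $L^{-1/4}<{\rm e}^{-4}$ there, and that $\int_{-\infty}^{s_0}\beta_1\le\frac12$. Let $s_*<s_0$ satisfy \eqref{good}, and put $\delta:=10/L_*$. By \eqref{Phi}, Minkowski's inequality and $\int\sqrt g\dd x\le Ct^{3/4}$,
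\[
Z_\delta(s_*)\ge Z_0(s_*)-C{\rm e}^{2/\delta}{\rm e}^{-3L_*/4}\ge\tfrac14
\]
if $L_*$ is large. Hence $\mathcal Y_\delta(s_*)<7$. For $s\in[s_*,s_0]$, as long as $Z_\delta\ge L^{-1/4}$, \eqref{lyap} gives
\[
-2\log Z_\delta(s)\le\mathcal Y_\delta(s)\le7+\delta^2L_*+\tfrac12\le8 .
\]
Since $Z_\delta$ has no downward jumps, it follows that $Z_\delta\ge{\rm e}^{-4}$ on all of $[s_*,s_0]$. By the Cauchy--Schwarz inequality and \eqref{Phi}, for a.e.\ $t$ with $s_0-1<\log t<s_0$,
\[
{\rm e}^{-8}\le Z_\delta^2\le\int_\Omega\rho^2\dd x\le\frac1{\bar m(t)}\int_\Omega\int_{\{|q|>\sqrt{\bar m(t)}\,{\rm e}^{1/\delta}\}}|q|^2\,\psi(t)\dd q\dd x .
\]
Now let $s_*\to-\infty$ along a sequence of good times, so that $\delta\to0$. The right-hand side tends to $0$ for a.e.\ such $t$, because $|q|^2\psi(t)$ is integrable. This contradiction proves the theorem.
\end{proof}

\begin{remark}
For these data $\sigma(0)=KI+b_0^2\,e_1\otimes e_1\in L^{3/2}(\Omega)$. So part (b) of Theorem~\ref{thm:exist} has no three-dimensional analogue for $p\le\frac32$. The dimension enters the construction through $\int_0\|\nabla\bar u\|^2\dd t\approx\int_0t^{-2}\ell^d\dd t$, which converges for $d=3$ and diverges for $d=2$. The planar case $p=1$ is not decided here. $\diamond$
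\end{remark}

\begin{remark}
Steps 1 and 4 of the proof of Theorem~\ref{thm:exist} apply to the Hookean model for $d=3$, provided that \eqref{tight} holds. For the data of Theorem~\ref{thm:main}, therefore, \eqref{tight} fails along every subsequence of the approximations. The loss of stress to infinite elongation, which the defect measures of \cite{BS18,DS} allow for, does occur. By Theorem~\ref{thm:main}, no other approximation that yields \eqref{EI} can avoid it. $\diamond$
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:W}}

Let $\phi_0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and concave where $\phi_0\ge\frac12$. For small $\kappa>0$ put $\phi(\cdot):=\phi_0(\kappa\,\cdot)$, so that $|\phi'|+|\phi''|\le C\kappa$. Below, $\phi$ and its derivatives are evaluated at $\log|x|$, and $n:=x/|x|$. Define $W:=-\frac13\nabla\times(\phi\;x\times Sx)$. This field is smooth, solenoidal and compactly supported, and it equals $Sx$ for $|x|\le1$. Explicitly,
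\[
W_1=x_1\big(\phi+\tfrac12\phi'|n'|^2\big),\qquad (W_2,W_3)=-\tfrac12x'\big(\phi+\phi'n_1^2\big).
\]
We have $\nabla W=\phi S+O(\kappa)$, which gives the lower bound in \eqref{strain}. Differentiation also shows that
\begin{gather*}
\partial_1W_1=\phi+\big(\tfrac12-\tfrac12n_1^2+n_1^4\big)\phi'+\tfrac12\phi''n_1^2|n'|^2,\\
|\partial_lW_1|+|\partial_1W_l|\le C\big(|\phi'|+|\phi''|\,|n_1|\,|n'|\big),\qquad l=2,3 .
\end{gather*}
The coefficient of $\phi'$ in the first line is at least $\frac7{16}$, and $\phi'\le0$. Where $\phi''>0$ we have $1-\phi\ge\frac12\ge|\phi''|$. Hence, everywhere,
\[
1-\partial_1W_1\ge\tfrac7{16}|\phi'|+\tfrac12|\phi''|\,n_1^2|n'|^2 .
\]
It follows that $(\partial_lW_1+\partial_1W_l)^2\le C\kappa\,(1-\partial_1W_1)$ for $l=2,3$. By Young's inequality,
\[
\xi\cdot(\nabla W)\xi\le\partial_1W_1\,\xi_1^2+(1-\partial_1W_1)\,\xi_1^2+C\kappa|\xi'|^2\le\xi_1^2+\tfrac12|\xi'|^2
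\]
for small $\kappa$. This is the upper bound in \eqref{strain}. \qed

\end{document}
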